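# A short proof of exponential decay for compressible viscous flows with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danchin and Wang proved that isentropic viscous flows on the two-dimensional torus, with bounded density, $H^1$ velocity and large bulk viscosity $\nu$, converge exponentially to rest. We give a short proof of their theorem. One differential inequality yields all the decay estimates, and one maximum principle yields both bounds on the density. No a priori estimate is taken from earlier work. The proof gives every energy decay rate $\theta P(\bar\rho)/\nu$ with $\theta<1$, and $\theta>1$ is impossible when the initial vacuum has positive measure.

## 1. The theorem

On a flat torus $\mathbb T^2$ with normalized measure, consider

$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad
(\rho u)_t+\operatorname{div}(\rho u\otimes u)-\mu\Delta u-(\lambda+\mu)\nabla\operatorname{div}u+\nabla P=0,
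$$

where $P=\kappa\rho^\gamma$, $\kappa>0$, $\gamma\ge1$, $\mu>0$ and $\nu=\lambda+2\mu$.

We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, $\bar f=\int f$, $\tilde f=f-\bar f$ and $\dot f=f_t+u\cdot\nabla f$. The Leray projector is $\mathbb P$, the first positive eigenvalue of $-\Delta$ is $\lambda_1$, and the effective viscous flux is $G=\nu\operatorname{div}u-P$.

Fix $K>0$. The data satisfy

$$
0\le\rho_0\in L^\infty,\qquad \bar\rho=\int\rho_0>0,\qquad u_0\in H^1,\qquad \int\rho_0u_0=0,\qquad \|\operatorname{div}u_0\|\le K\nu^{-1/2}.
$$

Let $\rho_{0,*}$ and $\rho_0^*$ be the essential infimum and supremum of $\rho_0$. Define

$$
E_k=\frac12\int\rho|u|^2,\qquad E_p=\int h(\rho),\qquad h(r)=r\int_{\bar\rho}^r\frac{P(s)-P(\bar\rho)}{s^2}\,ds,
$$

and put $E=E_k+E_p$, $E_0=E(0)$ and $D=E_k+\nu^{-1}E_p$.

By a *solution* we mean a global distributional solution with these data and $\rho\ge0$, which conserves mass and momentum, satisfies the energy balance

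$$
E(t)+\int_0^tX=E_0,\qquad X:=\mu\|\nabla\mathbb Pu\|^2+\nu\|\operatorname{div}u\|^2, \tag{1}
$$

and has the following regularity for all $0<\tau<T<\infty$:

$$
\begin{gathered}
\rho\in L^\infty(0,T;L^\infty),\qquad \rho,\ \sqrt\rho\,u\in C([0,T];L^2),\qquad u\in L^\infty(0,T;H^1),\\
\operatorname{div}u\in L^1(0,T;L^\infty),\qquad \sqrt\rho\,\dot u\in L^\infty(\tau,T;L^2),\qquad \nabla\dot u\in L^2(\tau,T;L^2).
\end{gathered}\tag{2}
$$

The solutions studied in [DW] are those constructed for large $\nu$ by Danchin and Mucha [DM], and they have these properties. We use only that the norms in (2) are finite, never any bound on them.

**Theorem.** *Fix $\theta\in(0,1)$ and set*

$$
\alpha=\frac{\theta P(\bar\rho)}\nu,\qquad \beta=\frac{\mu\lambda_1}{2\rho_0^*}.
$$

*There are $C$ and $\nu_0$, depending only on $\theta,\mu,\kappa,\gamma,\mathbb T^2,K,\rho_0^*,E_0$ and $\|\nabla u_0\|$, such that for $\nu\ge\nu_0$ every solution satisfies, for all $t\ge0$:*

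**(a)** $\ E(t)\le2E_0e^{-\alpha t}\ $ *and* $\ D(t)\le D(0)e^{-\beta t}+C\nu^{-1}e^{-\alpha t}$;

**(b)** $\ \nu\|\operatorname{div}u\|^2+\|\nabla\mathbb Pu\|^2+\nu^{-1}\|\tilde G\|^2\le C\big(e^{-\beta t}+\nu^{-1}e^{-\alpha t}\big)$;

**(c)** $\ \displaystyle\int_0^\infty e^{\alpha t}\Big(\|\sqrt\rho\,u_t\|^2+\|\operatorname{div}u\|^2+\mu^2\|\nabla^2\mathbb Pu\|^2+\|\nabla G\|^2+\nu^{-1}|\bar P-P(\bar\rho)|^2\Big)dt\le C$;

**(d)** $\ \|\tilde P\|\le Ce^{-\alpha t/2}$;

**(e)** $\ \frac12\rho_{0,*}\le e^{-C/\nu}\rho_{0,*}\le\rho\le e^{C/\nu}\rho_0^*\le2\rho_0^*\ $ *almost everywhere.*

Taking $\theta=1/2$ gives all five assertions of the main theorem of Danchin and Wang [DW, Theorem 2.2], with their rates

$$
\alpha_1=\beta,\qquad \alpha_0=\frac1{2\gamma}\min\Big(\frac\mu{\bar\rho},\frac{\bar\rho P'(\bar\rho)}\nu\Big)\le\alpha .
$$

They write $\bar P-1$ in (c), in accordance with their normalization $P(\bar\rho)=1$. Their separate theorems on time-weighted norms and on incompressible flow are not treated here.

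### Earlier proofs and what is new

The usual route to exponential decay tests the momentum equation with $\nabla\Delta^{-1}(\rho-\bar\rho)$, or its Bogovskii analogue, and adds a cross term to the energy. See [FZZ, WYZ], and the recent [FJLL] for density-dependent viscosity. The two closest results both follow this route.

- **Danchin and Wang [DW]** import the upper bound on $\rho$ and the uniform $H^1$ bound from [DM]. The latter rests on a logarithmic inequality of Desjardins. They then construct two corrected energies and a further $H^1$ functional. The lower bound on $\rho$ needs another bootstrap and a commutator theorem.
- **Lei and Xiong [LX]** treat $\gamma>1$ with no condition on $\operatorname{div}u_0$. Their decay theorem has a rate of order $1/\nu$, but does not contain the two-rate estimates or the lower bound on $\rho$. They replace the logarithmic inequality by Hardy–BMO duality. To bound $\rho$, they differentiate the momentum equation, estimate $\nabla\dot u$, and control $\tilde G$ in $L^1_tL^\infty_x$.

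Our proof needs no cross term, logarithmic inequality, Hardy space, commutator theorem or estimate for $\nabla\dot u$. Its central point is that the $H^1$ estimate can be closed *before* anything is known about decay of the pressure, in the form of a monotone quantity $W$. The identity $\tilde P=\nu\operatorname{div}u-\tilde G$ then shows that the dissipation of $E+W$ already controls the pressure.

We use several known ideas. The damping role of $G$ is classical [H]. Identity (9) is the one used in [HL, LX]. Lemma 2 is Wente's inequality [We]. The correction of the density by $\Delta^{-1}\operatorname{div}(\rho u)$ appears in [De, DM], and the kernel form of the commutator appears in [FLL].

We quote only the Poincaré, Sobolev, Ladyzhenskaya and Morrey inequalities, standard facts about the Laplacian, and the DiPerna–Lions chain rule stated in Section 4.

## 2. Three elementary inequalities

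Put $M=2\rho_0^*$. Constants $A,B,C$ depend only on the quantities listed in the theorem and on a positive lower bound for $\bar\rho$. The latter dependence is redundant, by Section 4(iv).

**Lemma 1.** *If $0\le\rho\le M$ has mean $\bar\rho$, then $P(\bar\rho)E_p\le\|\tilde P\|^2\le CE_p$.*

*Proof.* Let $p=P(\bar\rho)$, $a=\rho/\bar\rho-1$ and $J=\int(P-p)a=\int\tilde Pa$. Since $P$ is increasing, $h(\rho)\le(P-p)a$, so $E_p\le J$. Since $\gamma\ge1$, we have $pa^2\le(P-p)a$. Hence $J^2\le\|\tilde P\|^2\|a\|^2\le\|\tilde P\|^2J/p$, which proves the first inequality.

For the second, $\|\tilde P\|\le\|P-p\|\le C\|\rho-\bar\rho\|$, and $h(r)/(r-\bar\rho)^2$ extends to a positive continuous function on $[0,M]$. ∎

**Lemma 2.** *For $f\in H^1$ and a vector field $v\in W^{1,4}$, we have $\big|\int f\det\nabla v\big|\le C\|\nabla f\|\,\|\nabla v\|^2$.*

*Proof.* By density, assume that $f,v_1,v_2$ are trigonometric polynomials. Let $a_k,b_k,c_k$ be the moduli of their Fourier coefficients. The integral is bounded by

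$$
\sum_{k+l+m=0}|\det(l,m)|\,a_kb_lc_m .
$$

The weight $|\det(l,m)|=|\det(k,l)|=|\det(m,k)|$ is symmetric, and vanishes if a frequency is zero. So it suffices to treat the terms with $0<|k|,|l|\le|m|$. Bound the weight by $|k||l|$. By Cauchy–Schwarz, these terms sum to at most

$$
\Big(\sum_{k,l}|k|^2a_k^2\,|l|^2b_l^2\Big)^{1/2}\Big(\sum_mc_m^2\,\#\{k:0<|k|\le|m|\}\Big)^{1/2}.
$$

In two dimensions the number of lattice points here is at most $C|m|^2$. ∎

**Lemma 3.** *For vector fields $v\in W^{1,4}$ and $m\in L^\infty$,*

$$
\big\|v\cdot\nabla\Delta^{-1}\operatorname{div}m-\Delta^{-1}\partial_i\partial_j(v_im_j)\big\|_\infty\le C\|\nabla v\|_4\|m\|_\infty .
$$

*Proof.* Let $\Gamma$ be the Green function of the torus. The operator $\Delta^{-1}\partial_i\partial_j$ is principal-value convolution with $\partial_i\partial_j\Gamma$, plus a multiple of the identity. The identity terms cancel, so the function to be bounded is

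$$
\int\partial_i\partial_j\Gamma(x-y)\,\big(v_i(x)-v_i(y)\big)\,m_j(y)\,dy .
$$

We have $|\nabla^2\Gamma(z)|\le C|z|^{-2}$, and Morrey's inequality gives $|v(x)-v(y)|\le C\|\nabla v\|_4|x-y|^{1/2}$. Since $|z|^{-3/2}$ is integrable, the claim follows. ∎

## 3. Proof of the theorem

We compute as for smooth solutions. Section 4 checks that the computations are valid under (2).

Take $\nu\ge\max(1,\mu)$ so large that $\alpha\le\beta/2$. Until the end of Step 3 we work on an interval $[0,T]$ on which

$$
\rho\le M. \tag{3}
$$

No constant depends on $T$ or $\nu$.

Let $\sigma=\operatorname{div}u$, $\omega=\operatorname{curl}u=\partial_1u_2-\partial_2u_1$ and $F=\tilde G$. With $\nabla^\perp=(-\partial_2,\partial_1)$, the momentum equation and the definition of $G$ read

$$
\rho\dot u=\nabla F+\mu\nabla^\perp\omega,\qquad \nu\sigma=F+\tilde P. \tag{4}
$$

Note that $\|\nabla\mathbb Pu\|=\|\omega\|$ and $\|\nabla^2\mathbb Pu\|=\|\nabla\omega\|$. We use the three quantities

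$$
X=\mu\|\omega\|^2+\nu\|\sigma\|^2,\qquad Y=\mu\|\omega\|^2+\nu^{-1}\|F\|^2,\qquad Z=\int\rho|\dot u|^2 .
$$

Orthogonality in (4), followed by Poincaré's inequality, gives

$$
\|\nabla F\|^2+\mu^2\|\nabla\omega\|^2\le MZ,\qquad \|F\|^2\le CZ,\qquad \beta Y\le Z. \tag{5}
$$

We have $\|\nabla u\|^2=\|\omega\|^2+\|\sigma\|^2$ and the elliptic estimate $\|\nabla u\|_4\le C(\|\omega\|_4+\|\sigma\|_4)$. As $P$ is bounded, (4) and (5) give

$$
\mu\|\nabla u\|^2\le X,\qquad \|\nabla u\|^2\le C(Y+\nu^{-2}),\qquad \|\nabla u\|_4^2\le C\big(Z+\nu^{-2}\|\tilde P\|\big). \tag{6}
$$

Finally, $\int\rho u=0$ implies $2E_k\le\int\rho|\tilde u|^2$ and $\bar\rho\,\bar u=-\int\rho\tilde u$. The Poincaré and Sobolev inequalities therefore give

$$
2\beta E_k\le X,\qquad \|u\|_4\le C\|\nabla u\|,\qquad \|u\|_\infty\le C\|\nabla u\|_4. \tag{7}
$$

### Step 1. A monotone quantity

The curl and divergence of $\dot u=u_t+u\cdot\nabla u$ are

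$$
\operatorname{curl}\dot u=\dot\omega+\omega\sigma,\qquad \operatorname{div}\dot u=\dot\sigma+\sigma^2-2\det\nabla u .
$$

Since $\dot P=-\gamma P\sigma$ and $F=\nu\sigma-\tilde P$, we get

$$
\dot\omega+\omega\sigma=\operatorname{curl}\dot u,\qquad
\dot F+F\sigma=\nu(\operatorname{div}\dot u+2\det\nabla u)+(\gamma P-\tilde P)\sigma+\frac{d\bar P}{dt}. \tag{8}
$$

Multiply these equations by $\mu\omega$ and $F/\nu$, add, and integrate. We have $\int F=0$, and (4) gives $\int(\mu\omega\operatorname{curl}\dot u+F\operatorname{div}\dot u)=-Z$. Hence

$$
\frac12Y'+Z=2\int F\det\nabla u-\frac12\int\Big(\mu\omega^2+\frac{F^2}\nu\Big)\sigma+\frac1\nu\int(\gamma P-\tilde P)F\sigma. \tag{9}
$$

Use Lemma 2 for the first integral, Ladyzhenskaya's inequality $\|\tilde f\|_4^2\le C\|\tilde f\|\|\nabla f\|$ for the second, and Cauchy–Schwarz for the third. By (5) and (6), the right side is at most

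$$
C\sqrt Z\,\|\nabla u\|\big(\|\nabla u\|+\sqrt Y+\nu^{-1}\big)\le\frac12Z+\frac A2X(Y+\nu^{-2})
$$

for some constant $A$. Thus $Y'+Z\le AX(Y+\nu^{-2})$. Since $E'=-X$, the function

$$
W:=e^{AE}(Y+\nu^{-2})-\nu^{-2}
$$

satisfies

$$
W'\le-e^{AE}Z,\qquad Y\le W\le e^{AE}Y+C\nu^{-2}E. \tag{10}
$$

The assumption on $\operatorname{div}u_0$ gives $W(0)\le C$. In particular $Y\le C$ and $\|\nabla u\|\le C$.

### Step 2. Exponential decay

Let $\delta=1-\theta$. By Lemma 1, (4) and Young's inequality,

$$
\alpha E_p\le\frac\theta\nu\|\nu\sigma-F\|^2\le\theta(1+\delta)\nu\|\sigma\|^2+\frac C\nu\|F\|^2\le(1-\delta^2)X+\frac C\nu Z .
$$

Also $\alpha E_k\le CX/\nu$ by (7), and $\alpha W\le CZ/\nu+C\nu^{-2}\alpha E$ by (5) and (10). So there is a constant $B$ with

$$
\alpha(E+W)\le(1-\delta^2)X+\frac B\nu(X+Z).
$$

Since $E'=-X$ and $W'\le-Z$, for every $\varepsilon\in[0,1]$ we obtain

$$
(E+\varepsilon W)'+\alpha(E+\varepsilon W)+\Big(\delta^2-\frac B\nu\Big)X+\Big(\varepsilon-\frac B\nu\Big)Z\le0. \tag{11}
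$$

Take $\nu\ge2B/\delta^2$. The choice $\varepsilon=1$, with Lemma 1, gives

$$
E(t)+\|\tilde P(t)\|^2\le Ce^{-\alpha t},\qquad \int_0^Te^{\alpha t}(X+Z)\,dt\le C. \tag{12}
$$

### Step 3. Both bounds on the density

We use the maximum principle for transport: for a constant $k$,

$$
f(0)\le k\quad\text{and}\quad\dot f\le0\ \text{ on }\{f>k\}\qquad\Longrightarrow\qquad f\le k. \tag{13}
$$

Let $\psi=\Delta^{-1}\operatorname{div}(\rho u)$. Applying $\Delta^{-1}\operatorname{div}$ to the momentum equation gives

$$
\dot\psi=F+R,\qquad R=u\cdot\nabla\psi-\Delta^{-1}\partial_i\partial_j(\rho u_iu_j).
$$

By (7) and Step 1, $\|\psi\|_\infty\le\|\nabla\Gamma\|_{4/3}\|\rho u\|_4\le C$. By Lemma 3 and (7), $\|R\|_\infty\le C\|\nabla u\|_4^2$. So (6) and (12) give

$$
r(t):=\int_0^t\|R\|_\infty\,ds\le C\int_0^t\big(Z+\nu^{-2}e^{-\alpha s/2}\big)ds\le C.
$$

Set $f_\pm=\rho\,e^{(\psi\mp r)/\nu}$. Because $\nu\dot\rho=-\rho(F+\tilde P)$, the flux cancels:

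$$
\nu\dot f_\pm=\big(-\tilde P+R\mp\|R\|_\infty\big)f_\pm .
$$

Thus $\dot f_+\le0$ where $P\ge\bar P$, and $\dot f_-\ge0$ where $P\le\bar P$.

Next we bound $\bar P$. Jensen's inequality gives $\bar P\ge P(\bar\rho)$. Moreover,

$$
\frac{d\bar P}{dt}=-(\gamma-1)\int\tilde P\sigma=-\frac{\gamma-1}\nu\int\tilde P(\tilde P+F)\le\frac{\gamma-1}{4\nu}\|F\|^2\le\frac C\nu Z,
$$

so $\bar P\le P(\rho_0^*)+C/\nu$. We can therefore choose $q=e^{C/\nu}$ such that

$$
q^{-1}\rho\le f_\pm\le q\rho,\qquad P(\rho_{0,*})\le\bar P\le P(q\rho_0^*).
$$

Where $f_+>q^2\rho_0^*$, we have $\rho>q\rho_0^*$, hence $\dot f_+\le0$. Where $f_-<q^{-1}\rho_{0,*}$, we have $\rho<\rho_{0,*}$, hence $\dot f_-\ge0$. Applying (13) to $f_+$ and $-f_-$ shows that both sets are null. Therefore

$$
q^{-2}\rho_{0,*}\le\rho\le q^3\rho_0^*\qquad\text{on }[0,T]. \tag{14}
$$

Take $\nu$ so large that $q^3\le3/2$. The mass equation and (13) give

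$$
\|\rho(t)\|_\infty\le\|\rho(s)\|_\infty\exp\int_s^t\|\sigma\|_\infty\qquad(s\le t).
$$

So (3) holds for small $T$, and by (14) the supremum of such $T$ cannot be finite. All the estimates above thus hold on $[0,\infty)$. Now (14) proves **(e)** for large $\nu$, and (12) proves **(d)**.

### Step 4. The remaining assertions

Testing (4) with $u$ gives

$$
E_k'=-X+\int\tilde P\sigma\le-\frac12X+\frac1{2\nu}\|\tilde P\|^2 .
$$

Combine this with (7), and combine (10) with (5). Using (12), we get

$$
E_k'+\beta E_k\le C\nu^{-1}e^{-\alpha t},\qquad W'+\beta W\le C\nu^{-2}e^{-\alpha t}.
$$

Since $\alpha\le\beta/2$, integration yields

$$
E_k\le E_k(0)e^{-\beta t}+C\nu^{-1}e^{-\alpha t},\qquad Y\le W\le C\big(e^{-\beta t}+\nu^{-2}e^{-\alpha t}\big).
$$

The first bound and (12) give the estimate for $D$ in **(a)**. The second gives **(b)**, because $\nu\|\sigma\|^2\le2Y+2\nu^{-1}\|\tilde P\|^2$.

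To obtain the factor $2E_0$, note that $W\le C(X+E)$ by (4), (10) and Lemma 1. As $W$ is nonincreasing, (1) gives $W(1)\le\int_0^1W\le CE_0$. Now (11) with $\varepsilon=B/\nu$ shows that, for $t\ge1$,

$$
e^{\alpha t}E(t)\le e^\alpha(1+C/\nu)E_0 .
$$

This also holds for $t\le1$, since $E\le E_0$. The right side is at most $2E_0$ for large $\nu$, which completes **(a)**.

Finally, (6), (7) and $\|\nabla u\|\le C$ give

$$
\|\sqrt\rho\,u_t\|^2\le2Z+2M\|u\|_4^2\|\nabla u\|_4^2\le2Z+C\|\nabla u\|^2(Z+1)\le C(X+Z).
$$

With (5) and (12), this bounds the first four terms in (c). For the last term, the definition of $h$ gives $\bar P-P(\bar\rho)=(\gamma-1)E_p$. Its contribution is therefore at most $C\nu^{-1}\int_0^\infty e^{-\alpha t}dt\le C$. This proves **(c)**. ∎

## 4. Rough solutions and constants

Items (i)–(iii) justify Section 3 directly in the class (2), so neither approximation nor uniqueness is needed.

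**(i) Transport.** For bounded $f$, interpret $\dot f$ as $f_t+\operatorname{div}(fu)-f\sigma$. The chain rule of [DL] says: if $u\in L^1(0,T;W^{1,1})$, $f$ is bounded and $\dot f\in L^1$, then $\Phi(f)$ has material derivative $\Phi'(f)\dot f$ for every $\Phi\in C^1$.

This gives $\dot P=-\gamma P\sigma$. It also proves (13) for such $f$ in $C([0,T];L^2)$. Indeed, $y=\int(f-k)_+^2$ satisfies $y'\le\|\sigma\|_\infty y$ and $y(0)=0$, so $y=0$.

In Step 3, both $\nabla\psi$ and $\psi_t=F-\Delta^{-1}\partial_i\partial_j(\rho u_iu_j)$ belong to $L^\infty(0,T;L^2)$. Hence $f_\pm\in C([0,T];L^2)$. Their equations follow by testing the mass equation with $e^{(\psi\mp r)/\nu}$ times a smooth function.

**(ii) Positive times.** Work on $[\tau,T]$. By (2), $\bar\rho>0$ and Poincaré's inequality, $\dot u\in L^2_tH^1_x$. In particular $u_t$ is integrable, and the mass equation turns the momentum equation into (4).

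By (5)–(7), we then have $F,\omega\in L^\infty_tH^1_x$ and $u\in L^\infty_tW^{1,4}_x$. The identities (8) hold in distributions, and now show that $F_t,\omega_t\in L^2_tL^2_x$. So $u$ is continuous in $H^1$, the function $Y$ is absolutely continuous, and the computations of $Y'$ and $E_k'$ are valid.

**(iii) The initial time.** By (ii), $W$ is nonincreasing on $(0,T]$. To integrate from $0$ we need $W(0^+)\le W(0)$. It suffices to show that $\liminf_{t\to0}Y(t)\le Y(0)$.

Put $w=u-u_0$. Testing (4) with $w$ gives, for almost every $t>0$,

$$
\frac12\frac d{dt}\int\rho|w|^2=-\int\big(\mu\omega(\omega-\omega_0)+F(\sigma-\sigma_0)\big)-\int\rho\,(u\cdot\nabla u_0)\cdot w .
$$

As $t\to0$, $\sqrt\rho\,w$ tends to $0$ in $L^2$ and stays bounded in $L^6$. It therefore tends to $0$ in $L^4$, and the last integral is $o(1)$. Also $\nu(\sigma-\sigma_0)=F-F_0+o(1)$ in $L^2$. Using $2a(a-b)\ge a^2-b^2$, we get

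$$
\frac d{dt}\int\rho|w|^2\le Y(0)-Y(t)+o(1).
$$

Since $\int\rho|w|^2$ is nonnegative and tends to $0$ as $t\to0$, the claim follows.

**(iv) Dependence on $\bar\rho$.** We have $\|\rho_0\|^2\le\rho_0^*\bar\rho$ and

$$
E_k(0)\le\tfrac12\|\rho_0\|\,\|\tilde u_0\|_4^2,\qquad
E_p(0)=\int\rho_0\int_{\bar\rho}^{\rho_0}\frac{P(s)}{s^2}\,ds\le\kappa(\rho_0^*)^{\gamma-1}\bar\rho\log\frac{\rho_0^*}{\bar\rho}.
$$

Hence $E_0\le c\sqrt{\bar\rho}$, where $c$ depends only on $\mathbb T^2,\kappa,\gamma,\rho_0^*$ and $\|\nabla u_0\|$. If $E_0>0$, this bounds $\bar\rho$ below in terms of the quantities listed in the theorem. If $E_0=0$, then $\bar\rho=\rho_0^*$.

## 5. Sharpness of the rate

This section is not needed for the theorem. It shows that (a) fails for every $\theta>1$ when the initial vacuum has positive measure.

**Proposition.** *In the setting of the theorem, $E(t)\ge C^{-1}\,|\{\rho_0=0\}|\,e^{-P(\bar\rho)t/\nu}$.*

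*Proof.* By Step 3 and the chain rule,

$$
\frac d{dt}\int e^{-n\rho-\psi/\nu}=\int e^{-n\rho-\psi/\nu}\Big(n\rho\sigma+\frac{\tilde P-R}\nu\Big).
$$

Integrate in time and let $n\to\infty$ by dominated convergence. The function $V(t)=\int_{\{\rho(t)=0\}}e^{-\psi/\nu}$ is then absolutely continuous and satisfies

$$
\nu V'\ge-\big(\bar P+\|R\|_\infty\big)V .
$$

By (12) and Step 3, $\nu^{-1}\int_0^\infty\big(\bar P-P(\bar\rho)+\|R\|_\infty\big)dt\le C$. Hence $V(t)\ge C^{-1}V(0)e^{-P(\bar\rho)t/\nu}$. To conclude, use $|\psi|\le C$ and $E\ge h(0)\,|\{\rho=0\}|$, where $h(0)=P(\bar\rho)$. ∎
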